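\documentclass[preprint,prd,amsmath,amssymb]{revtex4}
\usepackage{bm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{Exact finite momentum matching of charm fragmentation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive matching equations that relate the charm quark fragmentation function (FF) in the infinite momentum frame to the $D$ meson spectrum at finite energy, without expanding in the ratio of the charm mass to the charm momentum. For fragmentation in the Nambu-Jona-Lasinio model, the integration over the momentum and virtuality of the parent quark is done exactly. The spectrum is given by the light-cone FF at four points and one integral of it, for arbitrary masses and any invariant-mass regulator. For soft QCD radiation, exponentiated with an arbitrary dressed gluon propagator, the finite momentum function is a short-distance factor times the light-cone function at a rescaled argument, raised to the power $\coth\chi$. Here $\chi$ is the relative rapidity of the charm pair. This relation fixes the velocity dependence of the renormalon power corrections of every order. In the heavy quark limit we also treat a remnant containing any number of mesons, and show that a finite momentum narrows the FF by an amount that obeys a sharp bound.
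\end{abstract}

\maketitle

\section{Introduction}

Fragmentation functions (FFs) connect the partons produced in a hard collision to the hadrons that are detected. The FF $D_q^h(z)$ is the distribution of the light-cone momentum fraction $z$ that a parton $q$ passes to a hadron $h$. It is defined in the infinite momentum frame, and determines measured spectra up to powers of masses over energies. At a low scale it can be computed in the Nambu-Jona-Lasinio (NJL) model \cite{Ito,MBCT}, combined with the jet process of Field and Feynman \cite{FF}. The power corrections matter for charm, because precise $D$ meson spectra come from $e^+e^-$ annihilation at an energy $Q\approx10.5$ GeV \cite{CLEO}, and open charm is also measured below 5 GeV \cite{BES}.

Heavy quark FFs have been studied in perturbative QCD \cite{MN}, in the heavy quark effective theory \cite{JR,Neubert}, and recently with Dyson-Schwinger equations \cite{dS}. Several finite energy effects are known. Kneesch {\it et al.} kept the charm mass in the one loop hard kernel \cite{KKKS}. They noted that an on-shell charm quark cannot produce the heavier $D$ meson, but left the off-shell kinematics aside. Hadron mass corrections in collinear factorization \cite{AAR} assign a prescribed value to the quark virtuality. Soft logarithms have been resummed with the quark mass retained \cite{GMM}. Nason and Webber obtained the first renormalon power correction at arbitrary quark velocity, and the higher ones in the relativistic limit \cite{NW}. Cacciari and Gardi exponentiated them in that limit \cite{CG}. The relevant Wilson lines also occur in $B$ decays, where Grozin and Korchemsky analyzed the timelike and lightlike cases separately, with the coupling evaluated at the gluon transverse momentum \cite{GK}.

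Yang and Li computed the charm FFs in the NJL model, and proposed to convert them to a finite momentum frame by a matching equation \cite{YL}. Their equation combines a one loop kernel with a change of variables for collinear on-shell quarks. They did not carry out the convolution over the parent charm momentum $k^z$. Instead they averaged over the window 1 GeV $<k^z<3.5$ GeV, and found agreement with the CLEO data.

In this paper we replace these approximations by three relations that hold at any momentum. Equation~(\ref{four}) performs the convolution over the parent momentum in closed form, including the virtuality and transverse momentum that collinear treatments omit. Equation~(\ref{match}) extends the QCD matching for soft radiation to all orders in the exponentiated dressed gluon approximation. It generalizes the velocity dependence found in \cite{NW} from the first power correction to all of them. Equation~(\ref{bessel}) covers hadronization with any number of accompanying mesons in the heavy quark limit. All results are analytic, and we make no new fit to data.

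Some ingredients have precedents. Unintegrated correlators with exact kinematics were discussed in \cite{JMR,CRS}. The recovery of such a correlator from a collinear distribution is familiar from the covariant parton model \cite{ESTZ}, and the reflection symmetry that we use resembles that of boosted two-body decay spectra \cite{AFK}. Equation~(\ref{bessel}) adapts Radyushkin's transverse momentum representation of off-light-cone correlators \cite{Rad} to fragmentation.

Section II shows that the NJL charm FF determines the whole fragmentation correlator. The QCD matching equation is obtained in Sec.~III. Section IV treats the exact kinematics and the differential cross section, and we conclude in Sec.~V.

\section{Charm fragmentation functions}

Consider the elementary splitting $c(k)\to D(p)+q(K)$, with $p^2=m_D^2$ and $K^2=M_q^2$. The parent quark has the mass $M_c$ and the invariant mass squared $s=k^2$. We abbreviate
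\begin{equation}
\tilde s=s-M_c^2,\qquad \kappa=m_D^2-(M_c-M_q)^2 .
\end{equation}
The squared amplitude for a pseudoscalar vertex, summed over the light quark spin, is the Dirac matrix
\begin{equation}
\Delta=W(s)\,(\sla{k}+M_c)(\sla{K}-M_q)(\sla{k}+M_c),\qquad
W(s)=\frac{g^2F(s)}{16\pi^2\tilde s^2}.
\end{equation}
Here $g^2$ includes the flavor and normalization factors, and $F(s)$ is any regulator that makes the integrals below converge. Both the sharp cutoff and the dipole regulator of \cite{MBCT} are functions of $s$. Using $2k\cdot K=s+M_q^2-m_D^2$, we find
\begin{equation}
\Delta=f_p\,\sla{p}+f_k\,\sla{k}+f_0,\qquad
f_p=\tilde sW,\quad f_k=-\kappa W,\quad f_0=(M_c-M_q)f_p+M_cf_k .
\label{dec}
\end{equation}

The FF in the infinite momentum frame follows from the projection with $\gamma^+$,
\begin{equation}
D^{\rm inf}(z)=\int_{s_0(z)}^\infty ds\,(zf_p+f_k),\qquad
s_0(z)=\frac{m_D^2}{z}+\frac{M_q^2}{1-z}.
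\label{dinf}
\end{equation}
With $p_\perp^2=z(1-z)(s-s_0)$ one has $(1-z)(z\tilde s-\kappa)=p_\perp^2+[M_q-(1-z)M_c]^2$, so Eq.~(\ref{dinf}) is the elementary FF of \cite{MBCT}.\footnote{The second line of Eq.~(1) in \cite{YL} is printed with the opposite relative sign of the quark masses. Its first line gives the sign used here.} In the jet process the $D$ meson containing the parent charm quark is formed at the first emission, and later emissions do not change its momentum. Equation~(\ref{dinf}) is therefore the full charm FF, apart from secondary charm production and $\eta_c$ emission, which are negligible \cite{YL}.

The lower limit $s_0(z)$ takes each value twice. Introduce a rapidity $\eta$ by
\begin{equation}
\frac1{z_\eta}=1+\frac{M_q}{m_D}e^{\eta},\qquad
s_\eta\equiv s_0(z_\eta)=m_D^2+M_q^2+2m_DM_q\cosh\eta ,
\label{eta}
\end{equation}
and define $T_{p,k}(s)=\int_s^\infty ds'f_{p,k}(s')$. Since $s_\eta=s_{-\eta}$, Eq.~(\ref{dinf}) gives the two linear equations $D^{\rm inf}(z_{\pm\eta})=z_{\pm\eta}T_p(s_\eta)+T_k(s_\eta)$. Their solution is
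\begin{equation}
\begin{aligned}
T_p(s_\eta)&=\frac{D^{\rm inf}(z_\eta)-D^{\rm inf}(z_{-\eta})}{z_\eta-z_{-\eta}},\\
T_k(s_\eta)&=\frac{z_\eta D^{\rm inf}(z_{-\eta})-z_{-\eta}D^{\rm inf}(z_\eta)}{z_\eta-z_{-\eta}},
\end{aligned}\label{inv}
\end{equation}
with $\eta=0$ understood as a limit. The two sides of the collinear FF around $z=m_D/(m_D+M_q)$ thus determine $f_p$ and $f_k$, and through Eq.~(\ref{dec}) the whole correlator. Equation~(\ref{inv}) uses only Lorentz covariance and the fixed mass of the remnant. It also holds for dressed vertices and for spin-summed vector mesons, for which only the expression of $f_0$ changes.

\section{The QCD matching equation}

The light-cone FF is invariant under longitudinal boosts. The dependence of soft radiation on the charm momentum enters through the recoiling antiquark, whose color source is not lightlike. Let $v$ and $\bar v$ be the four-velocities of the quark and antiquark, with $w=v\cdot\bar v=\cosh\chi$. Soft gluons of total momentum $l_{\rm tot}$ raise the mass of the system recoiling against the observed quark to $M_X=M_c+\omega$, where $\omega=\bar v\cdot l_{\rm tot}$.

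The Laplace transform of the $\omega$ distribution, with the conjugate variable $\nu$, exponentiates \cite{Gatheral}. We keep one dressed gluon in the exponent \cite{GK,CG},
\begin{equation}
\ln S_g^{\rm fin}(\nu,\chi)=\int_l\left[\frac{2w}{v\cdot l\;\bar v\cdot l}-\frac1{(v\cdot l)^2}-\frac1{(\bar v\cdot l)^2}\right]\left(e^{-\nu\bar v\cdot l}-1\right),
\label{exp}
\end{equation}
\begin{equation}
\int_l\equiv4\pi C_F\int d\alpha(\lambda)\int\frac{d^3l}{(2\pi)^32l^0},\qquad l^2=\lambda^2 .
\end{equation}
The spectral weight $d\alpha(\lambda)$ is arbitrary, and includes an ultraviolet regulator. The choice $d\alpha=\alpha_s\delta(\lambda)d\lambda$ gives the one loop exponent. The dispersive representation of the running coupling \cite{DMW} gives all terms $\alpha_s^n\beta_0^{n-1}$ and the associated power corrections. Other non-Abelian terms are not included.

We work with the Euclidean dressed propagator and an effective coupling in position space,
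\begin{equation}
G(r)=\int_le^{-r\,v\cdot l},\qquad A(r)=-\frac{r^3}{2}G'(r).
\end{equation}
A gluon of mass $\lambda$ has $A=(\alpha_sC_F/2\pi)(\lambda r)^2K_2(\lambda r)$, which reduces to $\alpha_sC_F/\pi$ for $\lambda=0$. We assume that the regulated $A(r)$ vanishes like a positive power at small $r$, and grows at most like a power below one at large $r$.

Differentiate Eq.~(\ref{exp}) with respect to $\nu$, and write $(v\cdot l)^{-1-j}=\int_0^\infty dt\,t^je^{-tv\cdot l}$ for $j=0,1$. Lorentz invariance gives $\int_le^{-(\nu\bar v+tv)\cdot l}=G(r)$ with $r^2=\nu^2+2w\nu t+t^2$. Hence
\begin{eqnarray}
-\partial_\nu\ln S_g^{\rm fin}
&=&\int_0^\infty dt\,\left[2wG(r)+t\,\partial_\nu G(r)\right]-\int_\nu^\infty dr\,G(r)\nonumber\\
&=&-\int_0^\infty dt\,\frac{G'(r)}{r}\,t\left[wt+(2w^2-1)\nu\right]+\int_\nu^\infty dr\,(r-\nu)G'(r),
\end{eqnarray}
where the terms without a derivative have been integrated by parts. Set $b=\nu\sinh\chi$ and $\tau=t+w\nu=\sqrt{r^2+b^2}$. Then $dt=r\,dr/\tau$ and $t[wt+(2w^2-1)\nu]=wr^2-\nu\tau$, so that
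\begin{equation}
-\partial_\nu\ln S_g^{\rm fin}=2\int_\nu^\infty\frac{dr}{r}A(r)\left[\frac{w}{\sqrt{r^2+\nu^2\sinh^2\chi}}-\frac1r\right].
\end{equation}
We integrate from $\nu=0$, where $S_g^{\rm fin}=1$, and exchange the order of integration:
\begin{eqnarray}
\ln S_g^{\rm fin}(\nu,\chi)&=&-2(\chi\coth\chi-1)\int_0^\nu\frac{dr}{r}A(r)\nonumber\\
&&-2\int_\nu^\infty\frac{dr}{r}A(r)\left[\coth\chi\,\arsinh\frac br-\frac\nu r\right].
\label{sfin}
\end{eqnarray}
The infinite momentum frame is the limit $\chi\to\infty$ at fixed $b$, in which $\bar v/\sinh\chi$ becomes a lightlike vector $n$ with $n\cdot v=1$. Equation~(\ref{sfin}) then gives the soft factor of the light-cone FF,
\begin{equation}
\ln S_g^{\rm inf}(b)=-2\int_0^\infty\frac{dr}{r}A(r)\,\arsinh\frac br .
\label{sinf}
\end{equation}

The same function of $b/r$ appears in Eqs.~(\ref{sfin}) and (\ref{sinf}). Subtracting $\coth\chi$ times the latter from the former, we obtain the matching equation
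\begin{equation}
S_g^{\rm fin}(\nu,\chi)=C(\nu,\chi)\left[S_g^{\rm inf}(\nu\sinh\chi)\right]^{\coth\chi},
\label{match}
\end{equation}
\begin{equation}
\ln C=2\int_0^\nu\frac{dr}{r}A(r)\left[1+\coth\chi\left(\arsinh\frac br-\chi\right)\right]+2\nu\int_\nu^\infty\frac{dr}{r^2}A(r).
\label{C}
\end{equation}
It holds for every $\chi>0$ and every such $A(r)$.

The first term of Eq.~(\ref{C}) involves only distances $r<\nu$. The second is independent of the velocity. Its long-distance part is that of $\nu\,\delta M$, where $\delta M=\int_l1/(v\cdot l)=2\int_0^\infty dr\,A/r^2$ is the static self-energy. This part cancels against the pole mass in $\omega=M_X-M_c$. In this sense $C$ is a short-distance factor: any change of the gluon dynamics at $r>\nu$ affects the finite momentum function only through the light-cone function and the charm mass.

Explicit results follow from the power law $A(r)=r^{2u}$, with $0<u<1/2$. An integration by parts in Eqs.~(\ref{sfin}) and (\ref{sinf}) gives $\ln S_g^{\rm fin}=-\nu^{2u}I/u$ and $\ln S_g^{\rm inf}=-b^{2u}I_\infty/u$, where
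\begin{equation}
\begin{aligned}
I(u,\chi)&=\int_0^1\frac{dt}{t^{2u}}\left[\frac{w}{\sqrt{1+t^2\sinh^2\chi}}-1\right],\\
I_\infty(u)&=\int_0^\infty\frac{dt}{t^{2u}\sqrt{1+t^2}}=\frac{\Gamma(u)\Gamma(\frac12-u)}{2\sqrt\pi}.
\end{aligned}
\end{equation}
Likewise $\ln C=\nu^{2u}J/u$, with
\begin{equation}
J(u,\chi)=w\,(\sinh\chi)^{2u-1}I_\infty-I=w\int_0^1\frac{d\rho\,\rho^{2u-1}}{\sqrt{\rho^2+\sinh^2\chi}}+\frac1{1-2u}.
\label{J}
\end{equation}

The derivation of Eq.~(\ref{match}) is unchanged in $4-2\epsilon$ dimensions, where the one loop coupling is $A=(\alpha_sC_F/\pi)\Gamma(2-\epsilon)(\mu^2e^{\gamma_E}r^2/4)^\epsilon$. With $L_\chi=\ln(1-e^{-2\chi})$, Eq.~(\ref{J}) expands as
\begin{equation}
J(\epsilon,\chi)=\coth\chi\left\{\frac1{2\epsilon}+L_\chi+\epsilon\left[L_\chi^2+{\rm Li}_2(e^{-2\chi})\right]\right\}+1+2\epsilon+O(\epsilon^2).
\end{equation}
The $\overline{\rm MS}$ matching factor is therefore
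\begin{equation}
\ln C=\frac{\alpha_sC_F}{\pi}\left\{\coth\chi\left[(L+L_\chi)^2-(L+L_\chi)+{\rm Li}_2(e^{-2\chi})+\frac{\pi^2}{24}\right]+2L+1\right\},
\label{C1}
\end{equation}
where $L=\ln(\mu\nu e^{\gamma_E}/2)$. Two known results check it. For $\chi\to\infty$ the braces become $L^2+L+1+\pi^2/24$, the one loop jet function of a boosted heavy quark \cite{JSS}. The light-cone factor is $\ln S_g^{\rm inf}=-(\alpha_sC_F/\pi)(L_b^2-L_b+5\pi^2/24)$ with $L_b=\ln(\mu be^{\gamma_E})$. Inserting it and Eq.~(\ref{C1}) into Eq.~(\ref{match}) reproduces Eq.~(16) of \cite{GK}, up to a rescaling of $\mu$ by $e^{\gamma_E}$.

To all orders in $\beta_0\alpha_s$, with $\beta_0=11-2n_f/3$, the Fourier transform of the Borel propagator \cite{Beneke} gives
\begin{equation}
A(r)=\frac{4C_F}{\beta_0}\int_0^\infty du\,\frac{\Gamma(2-u)}{\Gamma(1+u)}\left(\frac{e^{5/3}\Lambda^2r^2}{4}\right)^u .
\end{equation}
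The exponent has renormalons at $u=n/2$, which come from $I$ and $I_\infty$ for odd $n$ and from $\Gamma(2-u)$ for even $n\ge4$. If the $n$th renormalon contributes $c_nb^n$ to $\ln S_g^{\rm inf}$, it contributes $c_nR_n\nu^n$ to $\ln S_g^{\rm fin}$, where $R_n=\lim_{u\to n/2}I/I_\infty$.

For odd $n$, the ratio $R_n$ is read off from the coefficients of $t^{n-1}$ that multiply $t^{-2u}$ in the two integrands. For $n=2j$, let $N_j$ be the analytic continuation of $\int_0^1dt\,t^{-2u}(1+t^2\sinh^2\chi)^{-1/2}$ to $u=j$. Integrating the derivative of $t^{1-2u}\sqrt{1+t^2\sinh^2\chi}$ gives
\begin{equation}
(1-2j)N_j+(2-2j)\sinh^2\chi\,N_{j-1}=w .
\end{equation}
Thus $I(j,\chi)=wN_j-1/(1-2j)$ is a polynomial in $\sinh^2\chi$, and it vanishes at $\chi=0$. Since $J(j,\chi)$ is bounded at large $\chi$, Eq.~(\ref{J}) shows that $R_{2j}$ consists of the positive powers in the expansion of $w\sinh^{2j-1}\chi$ at large $\sinh\chi$. Altogether, for $j\ge1$,
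\begin{equation}
R_1=w-1,\qquad R_{2j+1}=w\sinh^{2j}\chi,\qquad
R_{2j}=\sum_{i=0}^{j-1}\binom{1/2}{i}\sinh^{2j-2i}\chi .
\label{Rn}
\end{equation}
The factors $R_1$ and $R_2=\sinh^2\chi$ agree with \cite{GK}, although the dressed propagator has no renormalon at $n=2$.

\section{Differential cross section}

We now turn to the kinematics of hadronization in $\gamma^*(q)\to\bar c(\bar p)+c(k)$, followed by $c\to D+q$. We keep the fragmentation diagram, with no approximation of its momenta. Diagrams in which the photon couples to the light quark or to the meson do not belong to the charm FF, and are omitted together with their interference.

Let $x=2p\cdot q/Q^2$, and let $\sigma_0$ be the Born cross section for a massless quark with the charge of charm. The three-body phase space is $dx\,ds/(128\pi^3)$, and the massless two-body phase space is $1/(8\pi)$. Their ratio is the factor $1/(16\pi^2)$ included in $W$. After averaging over the beam direction, the FF at finite momentum is
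\begin{equation}
D^{\rm fin}(x,Q)\equiv\frac1{\sigma_0}\frac{d\sigma}{dx}
=\frac1{4Q^2}\int_{s_-}^{s_+}ds\left(\frac{q_\mu q_\nu}{Q^2}-g_{\mu\nu}\right)\Tr\left[\Delta\gamma^\mu(\sla{\bar p}-M_c)\gamma^\nu\right].
\label{def}
\end{equation}
The parent momentum is fixed at each $s$ by $Q=\sqrt{s+(k^z)^2}+\sqrt{M_c^2+(k^z)^2}$. Equation~(\ref{def}) is therefore the convolution over $k^z$, with its weight supplied by the model.

The recoiling system has the mass $M_X^2=Q^2(1-x)+m_D^2$. In its rest frame the meson and the light quark have the rapidities $\chi$ and $y$, given by
\begin{equation}
\cosh\chi=\frac{Q^2-m_D^2-M_X^2}{2m_DM_X},\qquad
\cosh y=\frac{M_X^2+M_q^2-M_c^2}{2M_qM_X}.
\end{equation}
The physical region is $\chi,y\ge0$. The extreme values of $s=(p+K)^2$ occur for parallel and antiparallel momenta, so that $s_\pm=s_{\chi\pm y}$ in the notation of Eq.~(\ref{eta}).

Writing $V=f_pp+f_kk$, the contracted trace is $4[V\cdot\bar p+2(V\cdot q)(\bar p\cdot q)/Q^2+3M_cf_0]$. The scalar products are $2k\cdot q=Q^2+\tilde s$, $2\bar p\cdot q=Q^2-\tilde s$, $2k\cdot\bar p=Q^2-\tilde s-2M_c^2$ and $2p\cdot\bar p=xQ^2-s-m_D^2+M_q^2$. They lead to
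\begin{eqnarray}
D^{\rm fin}&=&\int_{s_-}^{s_+}ds\,\Bigg\{f_p\left[x-\frac{(1+x)\tilde s+M_c^2+m_D^2-M_q^2}{2Q^2}\right]\nonumber\\
&&\qquad+f_k\left[1-\frac{2M_c^2+\tilde s}{2Q^2}-\frac{\tilde s^2}{2Q^4}\right]+\frac{3M_c}{Q^2}f_0\Bigg\}.
\end{eqnarray}
We eliminate $f_0$ with Eq.~(\ref{dec}), and use $\tilde sf_k=-\kappa f_p$. The integrand becomes $(\hat x-\gamma\tilde s)f_p+(1+2M_c^2/Q^2)f_k$, where
\begin{equation}
\hat x=x+\frac{2M_c(M_c-M_q)}{Q^2},\qquad \gamma=\frac{1+x-\kappa/Q^2}{2Q^2}.
\end{equation}
One integration by parts then yields the exact kinematic matching equation
\begin{equation}
\begin{aligned}
D^{\rm fin}(x,Q)&={\cal F}(s_{\chi-y})-{\cal F}(s_{\chi+y})-\gamma\int_{s_{\chi-y}}^{s_{\chi+y}}ds\,T_p(s),\\
{\cal F}(s)&=(\hat x-\gamma\tilde s)\,T_p(s)+\left(1+\frac{2M_c^2}{Q^2}\right)T_k(s).
\end{aligned}\label{four}
\end{equation}
By Eq.~(\ref{inv}), the first two terms involve only the values of $D^{\rm inf}$ at the four points $z_{\pm\chi\pm y}$, and the last is a single integral of $D^{\rm inf}$. The coupling and the regulator have dropped out. No model scale or momentum window enters this step.

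The spectrum vanishes at both ends of the phase space, $\chi=0$ and $y=0$, without any cut being imposed. At large $Q$ and fixed $x$, one of the four points is $z_{y-\chi}=x-m_D^2/(xQ^2)+xM_c^2/Q^2+O(Q^{-4})$. For the regulators of \cite{MBCT} the contribution from $s_+\sim xQ^2$ is negligible, and
\begin{eqnarray}
D^{\rm fin}&=&\left(1+\frac{2M_c^2}{Q^2}\right)D^{\rm inf}(z_{y-\chi})
+\left[\frac{m_D^2}{x}-3xM_c^2+2M_c(M_c-M_q)\right]\frac{T_p(s_0)}{Q^2}\nonumber\\
&&-\frac{1+x}{2Q^2}\int_{s_0}^\infty ds\,\tilde sf_p+O(Q^{-4}),
\end{eqnarray}
with $s_0=s_0(x)$. The first term has the form of a collinear mass correction, that is, a rescaling of the argument. The other two are of the same order in $1/Q^2$, and depend on the FF at other momentum fractions.

The same kinematics fixes the relevant range of $k^z$. For $Q=10.52$ GeV and the masses $M_c=1.3$, $M_q=0.4$ and $m_D=1.86$ GeV of \cite{YL}, $k^z$ falls only from 4.9 to 4.7 GeV as $\sqrt s$ rises from its threshold to 3 GeV. Without hard gluon emission, the window $k^z<3.5$ GeV requires $\sqrt s>5.8$ GeV. That window therefore cannot be attributed to the kinematics of hadronization.

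Next we allow a remnant with any number of mesons and a continuous mass spectrum. We take $M_c\to\infty$ at fixed $\chi$, with the remnant momentum $K=(E,{\bf K})$ of hadronic size in the meson rest frame. The spin-summed correlator is then $1+\sla{v}$ times a positive measure $d\varrho(K)$, which is isotropic in that frame and supported on $E\ge|{\bf K}|$. As in the NJL model, we assume that it does not depend on the antiquark.

The mass shell condition of the antiquark becomes $\omega\equiv M_X-M_c=\bar v\cdot K$, and the remaining factors form the massive Born cross section $\sigma_B$. The normalized spectrum and the transverse momentum dependent light-cone FF are two projections of one measure,
\begin{equation}
\begin{aligned}
\frac1{\sigma_B}\frac{d\sigma}{d\omega}&=\int d\varrho\;\delta(\omega-wE+K_z\sinh\chi),\\
D_h^{\rm inf}(\omega,{\bf k}_\perp)&=\int d\varrho\;\delta(\omega-E+K_z)\,\delta^2({\bf k}_\perp-{\bf K}_\perp),
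\end{aligned}\label{proj}
\end{equation}
where $\omega=m_D(1/z-1)$ in the second line. They have the same integral, so the matching conserves the number of mesons.

For any complex vector ${\bf a}$, the angular average of $e^{{\bf a}\cdot{\bf K}}$ is $\sinh(a|{\bf K}|)/(a|{\bf K}|)$, which depends only on $a^2={\bf a}\cdot{\bf a}$. The vectors $(0,0,\nu\sinh\chi)$ and $(i\nu,0,\nu w)$ have the same square. In the Laplace transform of the first line of Eq.~(\ref{proj}) we may therefore replace $e^{-\nu wE+\nu K_z\sinh\chi}$ by $e^{-\nu w(E-K_z)+i\nu K_x}$. Both integrands are bounded by unity in modulus. Averaging over the azimuth gives
\begin{equation}
S_h^{\rm fin}(\nu,\chi)\equiv\int\frac{d\sigma}{\sigma_B}\,e^{-\nu\omega}
=\int d\omega\,d^2k_\perp\,e^{-\nu w\omega}J_0(\nu k_\perp)\,D_h^{\rm inf}(\omega,{\bf k}_\perp).
\label{bessel}
\end{equation}

Equation~(\ref{proj}) also gives general constraints. Consider the scaled variable $X=\omega/w=E-K_z\tanh\chi$, with averages taken in the normalized measure. For convex $\phi$, the average $\langle\phi(E-cK_z)\rangle$ is a convex and even function of $c$, and so it does not decrease for $c>0$. The distribution of $X$ thus has the same mean at all momenta, and every convex measure of its width grows with $\chi$. In particular, since $\langle K_z^2\rangle=\langle K_\perp^2\rangle/2$,
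\begin{equation}
{\rm Var}\,X={\rm Var}_{\rm inf}\,\omega-\frac{\langle k_\perp^2\rangle}{2w^2}.
\end{equation}
A narrowing was seen numerically in \cite{YL}; here it holds for every remnant. Its size is bounded. If $|\phi'|\le1$, then $\langle|K_z|\rangle=\langle|{\bf K}|\rangle/2\le\langle E\rangle/2$ implies
\begin{equation}
\left|\langle\phi(X)\rangle-\langle\phi(\omega)\rangle_{\rm inf}\right|\le\frac{1-\tanh\chi}{2}\,\langle\omega\rangle_{\rm inf}.
\label{bound}
\end{equation}
Equality holds for a massless remnant of fixed energy $E$ and $\phi(X)=|X-E|$.

The transverse momentum in Eq.~(\ref{bessel}) cannot be dispensed with. A remnant at rest in the meson frame, with a suitable mass spectrum, reproduces any given collinear FF and shows no narrowing. A matching equation that uses the collinear FF alone must therefore rely on further information, such as the fixed remnant mass in Eq.~(\ref{four}).

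Finally we combine radiation and hadronization. We assume, as in any convolution of a perturbative factor with a model FF, that gluons above the model scale do not resolve the hadronization. The coupling $A(r)$ is then switched off at larger distances, and the two Laplace transforms multiply. At leading power $1-x=2M_c(\omega-\bar\Lambda)/Q^2$ with $\bar\Lambda=m_D-M_c$, and the quark velocity is $\beta=\tanh(\chi/2)=\sqrt{1-4M_c^2/Q^2}$. The large $N$ moments of the spectrum are
\begin{equation}
\int\frac{d\sigma}{\sigma_B}\,x^{N-1}=H(\beta)\,e^{\nu\bar\Lambda}\,C(\nu,\chi)
\left[S_g^{\rm inf}\!\left(\frac{\beta N}{M_c}\right)\right]^{\frac{1+\beta^2}{2\beta}}S_h^{\rm fin}(\nu,\chi),
\label{all}
\end{equation}
where $\nu=(1-\beta^2)N/(2M_c)$ and $H$ is the $N$-independent hard factor. The perturbative part of Eq.~(\ref{all}) requires $\nu M_c\gg1$. At smaller $N$ it must be supplemented by hard collinear radiation \cite{GMM}.

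Alternatively, hadronization can be described by the renormalon terms of $S_g$, as in \cite{NW,CG}. A term $c_n(N/M_c)^n$ in the exponent at infinite momentum is then multiplied by $r_n=R_n/(1+w)^n$ at finite momentum. Equation~(\ref{Rn}) gives
\begin{equation}
r_1=\beta^2,\qquad r_{2j+1}=\frac{1+\beta^2}{2}\,\beta^{2j}\quad(j\ge1),\qquad
r_4=\beta^4+\frac{\beta^2(1-\beta^2)^2}{8},
\label{rn}
\end{equation}
and similarly for the higher even orders. The first factor is the result of \cite{NW}. For $M_c=1.3$ GeV, the values of $(r_1,r_3,r_4)$ are $(0.94,0.91,0.88)$ at $Q=10.52$ GeV and $(0.68,0.57,0.47)$ at $Q=4.6$ GeV. For the scaled quark momentum $x_p$, which obeys $1-x_p\simeq(1-x)/\beta^2$, the factors become $r_n/\beta^{2n}$. This variable thus removes the energy dependence of the first power correction, but not that of the higher ones.

\section{Conclusion}

We have related the charm FFs in the infinite and finite momentum frames without expanding in the charm mass over the charm momentum. In the NJL model the collinear FF determines the whole fragmentation correlator. The convolution over the parent momentum, which was replaced by an average in \cite{YL}, is then given in closed form by Eq.~(\ref{four}). For a general remnant in the heavy quark limit, the spectrum is a Bessel transform of the transverse momentum dependent FF, and is narrower than the light-cone FF within the bound (\ref{bound}).

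For soft gluon radiation, Eq.~(\ref{match}) gives the matching to all orders with an arbitrary dressed propagator. It fixes the energy dependence of every renormalon power correction in terms of its light-cone coefficient. Coefficients fitted at high energy can therefore be carried to lower energy with no further parameters.

The results have definite limits. Equation~(\ref{four}) is exact for the fragmentation diagram, but contains no gluon radiation. Equation~(\ref{match}) omits the non-Abelian terms beyond the running coupling, and Eq.~(\ref{all}) assumes that radiation and hadronization factorize. We have not compared the spectra with data. Since the exact kinematics does not support the momentum window of \cite{YL}, the agreement with CLEO found there should be reexamined with the equations given here.

\end{document}
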